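\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\normal}{\trianglelefteqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
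\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Uniformly almost flat groups are virtually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Guo and Tointon that a finitely generated residually finite group is virtually nilpotent if the diameters of its finite quotients are bounded below by a fixed power of their orders. We determine exactly which powers occur, both for quotients and for coset spaces. We also show that in general no bound smaller than a power will do, whereas for soluble, linear and residually nilpotent groups a quasi-polylogarithmic bound is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's theorem \cite{gromov} identifies the groups of polynomial growth as the virtually nilpotent ones. We show that for a residually finite group, virtual nilpotence can be read off from just two numbers attached to each finite quotient: its order and its diameter.

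Throughout, $G$ is a group with a finite symmetric generating set $S$ containing the identity. For a subgroup $H$ of finite index we put $\diam(G/H)=\min\{n\ge1:S^nH=G\}$. We write $X\ll Y$ or $X=O(Y)$ if $X\le CY$, where $C$ may depend on $G$, on $S$ and on other data that have been fixed.

Breuillard and Tointon \cite{bt} used the theory of approximate groups \cite{bgt} to describe the \emph{almost flat} finite groups, whose diameter is at least a fixed power of their order. Khukhro and Valette \cite{kv} studied groups that can be approximated by such quotients, and Guo and Tointon \cite{gt} asked what happens when every finite quotient is almost flat. Following them, for $\alpha\in(0,1]$ we say that $G$ has \emph{uniformly $\alpha$-almost flat quotients} if
\begin{equation}\label{eq:flat}
\diam(G/H)\gg[G:H]^\alpha
\end{equation}
for all normal subgroups $H$ of finite index, and \emph{uniformly $\alpha$-almost flat coset spaces} if \eqref{eq:flat} holds for all subgroups of finite index. We omit $\alpha$ to mean that it holds for some $\alpha$.

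A group with polynomial growth of degree $D$ has both properties for $\alpha=1/D$. Guo and Tointon conjectured that, conversely, a residually finite group with uniformly $(1/d)$-almost flat quotients is virtually nilpotent of Hirsch length at most $d$ \cite[Conjecture 1.7]{gt}. The case $d=1$ is in \cite{kv}. They proved the conjecture for residually torsion-free nilpotent groups, and for virtually polycyclic groups under the stronger hypothesis on coset spaces. Guo \cite{guo} has since treated soluble and linear groups, again under the hypothesis on coset spaces. Under the hypothesis on quotients he dealt with the groups $\mathrm{BS}(1,k)$ and $A\wr\Z$ with $A$ abelian, and showed in general that some finite-index subgroup has only soluble finite quotients. These results leave the conjecture itself open even for polycyclic groups.

Our main result proves the conjecture in full, together with an exact converse.

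\begin{thm}\label{thm:main}
Let $G$ be a finitely generated residually finite group and let $\alpha\in(0,1]$. Then $G$ has uniformly $\alpha$-almost flat quotients if and only if it is virtually nilpotent with Hirsch length at most $1/\alpha$.
\end{thm}

This also settles \cite[Conjecture 1.12]{gt}. Indeed, suppose that such a group has uniformly $(1/d)$-almost flat quotients with $d\ge2$, and that a finite-index subgroup maps onto $\Z$. The kernel is then finitely generated and virtually nilpotent of Hirsch length at most $d-1$, so it has uniformly $(1/(d-1))$-almost flat quotients.

For coset spaces the critical exponent is a subtler invariant. Suppose $G$ is virtually nilpotent, and let $\nn$ be the rational Mal'cev Lie algebra of a torsion-free nilpotent subgroup of finite index. Put $V=\nn/[\nn,\nn]$ and $\RR=\Qb[[t]]$. A \emph{formal lattice} is a Lie $\RR$-subalgebra $A$ of $\nn\otimes\RR$ whose codimension $\delta(A)$ over $\Qb$ is finite. Each subspace $U$ of the rational vector space $V^*$ gives a projection $\nn\otimes\RR\to U^*\otimes\RR$, and we write $\delta_U(A)$ for the codimension of the image of $A$. Call a finitely supported family of weights $\lambda_U\ge0$ \emph{admissible} if
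\[
\delta(A)\le\sum_U\lambda_U\delta_U(A)\qquad\text{for every formal lattice }A.
\]
Define $\kappa(G)$ to be the infimum of $\sum_U\lambda_U\dim U$ over all admissible families.

\begin{thm}\label{thm:coset}
Let $G$ be a finitely generated residually finite group and let $\alpha\in(0,1]$. Then $G$ has uniformly $\alpha$-almost flat coset spaces if and only if it is virtually nilpotent and $\kappa(G)\le1/\alpha$. The number $\kappa(G)$ is always rational.
\end{thm}

Write $h=\dim\nn$, $h'=\dim[\nn,\nn]$, and $D$ for the degree of growth. In this language, Guo and Tointon showed that $h+h'\le\kappa(G)\le D$ \cite[Proposition 1.9 and Lemma 2.2]{gt}. Both inequalities can be strict at once.

\begin{prop}\label{prop:example}
If $\nn$ has a grading generated in degree one then $\kappa(G)=D$. On the other hand, there is a nilpotent group with $h+h'=7$, $D=8$ and $\kappa(G)=15/2$.
\end{prop}

Gromov's theorem survives a slight weakening of its polynomial hypothesis \cite{st}. Our next result shows that Theorems \ref{thm:main} and \ref{thm:coset} survive no weakening at all.

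\begin{thm}\label{thm:nogap}
Let $\omega:\N\to(0,\infty)$ be any function tending to $0$. There is an infinite residually finite $2$-generator torsion group $G$, all of whose finite quotients are soluble, such that every subgroup $H$ of finite index $n$ satisfies $\diam(G/H)\ge n^{\omega(n)}$.
\end{thm}

In the classes of groups considered in \cite{gt,guo}, by contrast, there is a wide gap.

\begin{thm}\label{thm:gap}
Let $G$ be finitely generated and not virtually nilpotent. Suppose that $G$ is virtually soluble, linear, or virtually residually nilpotent. Then there exist $C>0$ and arbitrarily large finite quotients $Q$ of $G$ such that
\begin{equation}\label{eq:small}
\diam(Q)\le(\log|Q|)^{C\log\log\log|Q|}.
\end{equation}
\end{thm}

We do not know whether the triple logarithm is needed.

We prove the soluble case of Theorem \ref{thm:gap} first. A theorem of Groves reduces it to groups of affine maps, and we reduce these modulo ideals whose unit groups have very small exponent. To obtain Theorem \ref{thm:main}, we show that uniform almost flatness implies polynomial index growth, which allows us to apply a theorem of Pyber and Segal \cite{ps}. The proof relies on \cite{bgt} and on the classification of finite simple groups. The computation of the exponent in Theorem \ref{thm:coset} is independent of these arguments, and combines resolution of singularities with the geometry of numbers.

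\section{Basic facts and quotients of nilpotent groups}

We use the following facts from \cite[\S2]{gt}. The two flatness properties do not depend on $S$. For a given $\alpha$, both pass from a finite-index subgroup to the whole group, and the property for coset spaces also passes to finite-index subgroups. If $\diam(G/H)=n$ then $H$ is generated by $H\cap S^{2n+1}$.

Note also that if $\Gamma$ is a fixed finite-index subgroup then $\diam(G/H)\ll\diam(\Gamma/H)$ for $H\le\Gamma$. We write $G(B)$ for the intersection of the subgroups of $G$ of index at most $B$. This is a normal subgroup of finite index. The lower central series of a group $G$ is written $\gamma_i(G)$.

\begin{prop}\label{prop:hirsch}
A finitely generated virtually nilpotent group $G$ of Hirsch length $h$ has uniformly $\alpha$-almost flat quotients if and only if $\alpha h\le1$.
\end{prop}

\begin{proof}
Necessity is \cite[Proposition 1.8]{gt}. For sufficiency we may assume that $G$ is nilpotent. Let $N\normal G$ have finite index and put $n=\diam(G/N)$. Let $A_i=\gamma_i(G)/\gamma_{i+1}(G)$, let $a_i$ be its torsion-free rank, and let $B_i\le A_i$ be the image of $N\cap\gamma_i(G)$. Then $[G:N]=\prod_i[A_i:B_i]$.

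Consider the commutators $[y,s_2,\ldots,s_i]$ with $y\in N\cap S^{2n+1}$ and $s_j\in S$. Since $N$ is normal, their images lie in $B_i$. The commutator map into $A_i$ is a homomorphism in each variable, so these images have length $O(n)$ in $A_i$. For the same reason, and because $N\cap S^{2n+1}$ generates $N$, they generate a subgroup containing $[G:N]A_i$. Some $a_i$ of them are therefore linearly independent, and Hadamard's inequality gives $[A_i:B_i]\ll n^{a_i}$. Thus $[G:N]\ll n^h$.
\end{proof}

\section{Soluble groups}

Say that $G$ has \emph{small quotients} if it satisfies the conclusion of Theorem \ref{thm:gap}. If a quotient of $G$ has small quotients then so does $G$. In this section we prove the following.

\begin{prop}\label{prop:soluble}
A finitely generated virtually soluble group that is not virtually nilpotent has small quotients.
\end{prop}

\subsection{A result from number theory}

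For $K=\Q$ the next lemma goes back to Adleman, Pomerance and Rumely \cite{apr}.

\begin{lem}\label{lem:primes}
Let $K$ be a Galois number field and let $d_0\in\N$. There exist $C>0$ and arbitrarily large squarefree integers $n$, coprime to $d_0$, whose prime factors all split completely in $K$ and satisfy
\[
\lcm\{p-1:p\mid n\}\le(\log n)^{C\log\log\log n}.
\]
\end{lem}

\begin{proof}
Put $\nu=[K:\Q]$. Grantham \cite[Theorem 4.1]{grantham} proves that there is $\eta\in(0,1/16)$ with the following property for all large $x$. Suppose $L$ is squarefree, has no prime factor above $x^{(1-\eta)/2}$, and satisfies $\sum_{q\mid L}1/q\le(1-\eta)/(32\nu)$, the sum being over primes. Then there is $k\le x^{1-\eta}$ such that the number of $d\mid L$ for which $dk+1$ is a prime splitting completely in $K$ is at least $\#\{d\mid L:d\le x^\eta\}/(8\nu\log x)$.

Take $L$ to be the product of the primes in $(y,2y]$, with $y$ large, and take $x=L^{1/\eta}$. We obtain at least $\exp(cy/\log y)$ split primes $p\nmid d_0$ with $p-1\mid kL$, where $c>0$ is a constant and $\log(kL)\le\log x\ll y$. Their product $n$ satisfies $\log\log n\gg y/\log y$, so $y\ll\log\log n\cdot\log\log\log n$.
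\end{proof}

\subsection{Groups of affine maps}

Let $\Aff(R)$ be the group of maps $z\mapsto az+b$ with $a\in R^\times$ and $b\in R$. We call $a$ the \emph{multiplier}.

Let $G$ be as in Proposition \ref{prop:soluble}. By a theorem of Groves \cite{groves}, in the form stated in \cite[Theorem 1.2]{bc}, there exist a field $K$, a finite-index subgroup $\Gamma$ and a homomorphism $\theta:\Gamma\to\Aff(K)$ whose image is not virtually nilpotent. We may take $\Gamma$ normal. As the image is not virtually abelian, it contains a translation by some $b\ne0$ and an element whose multiplier $a$ is not a root of unity.

We may assume that $K$ is a global field. To see this, let $R_0$ be the finitely generated ring generated by $b^{-1}$ and the coefficients of $\theta(\Gamma)$. In characteristic $p$ the element $a$ is transcendental, and we factor $R_0\otimes_{\F_p[a]}\F_p(a)$ by a maximal ideal. In characteristic $0$ we factor $R_0\otimes\Q$ by a maximal ideal. If $a$ is transcendental, Chevalley's theorem lets us choose this ideal so that $a$ maps to an integer greater than $1$. In all cases the residue field is global, $b$ remains non-zero, and $a$ does not become a root of unity. In characteristic $0$ we enlarge $K$ to make it Galois.

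Let $t_1=1,t_2,\ldots,t_m$ be coset representatives for $\Gamma$ in $G$, and put $\theta_i(g)=\theta(t_igt_i^{-1})$. For each $i$, the elements whose multiplier under $\theta_i$ is a root of unity form a subgroup of infinite index containing $[\Gamma,\Gamma]$. Finitely many such subgroups cannot cover $\Gamma$. So there is $u\in\Gamma$ for which none of the multipliers $a_i$ of the maps $\theta_i(u)$ is a root of unity. By Kronecker's theorem and the product formula, each $a_i$ has absolute value greater than $1$ at some place of $K$. Replacing $u$ by a power, we may assume these absolute values are at least $2$. It follows that
\begin{equation}\label{eq:noroot}
\text{no }a_i\text{ is a root of a non-zero polynomial with coefficients in }\{0,\pm1\}.
\end{equation}
Fix a finitely generated subring $R\subseteq K$ such that $\theta(\Gamma)\le\Aff(R)$ and such that $b$ and all the $a_i-1$ are units. In characteristic $0$ we take $R$ of the form $\mathcal O_K[1/d_0]$.

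\begin{lem}\label{lem:affine}
Let $\ia$ be a non-zero proper ideal of $R$, and let $k$ be the exponent of the finite group $(R/\ia)^\times$. Then $G$ has a finite quotient $Q$ such that $\diam(Q)\ll k(\log|Q|)^2$, and such that $|Q|$ is at least the order of the subring of $R/\ia$ generated by $a$.
\end{lem}

\begin{proof}
Let $P\le\Aff(R/\ia)^m$ be the image of $\Gamma$ under $(\theta_1,\ldots,\theta_m)$. The kernel is the normal core in $G$ of the kernel of $\theta$ modulo $\ia$. Let $Q$ be the quotient of $G$ by this core. The first projection of $P$ contains the translations by $\Z[a]b$, which gives the lower bound on $|Q|$. It remains to show that $\diam(P)\ll k\ell^2$, where $\ell=\log_2|P|$.

Let $T\normal P$ consist of the tuples of translations, written additively. Then $P/T$ is abelian of exponent dividing $k$, so it has diameter $O(k)$. The element $u$ acts on $T$ as multiplication by $(a_1,\ldots,a_m)$, so $u-1$ acts injectively and hence bijectively. Therefore $T=[P,P]$. Thus $T$ is generated by conjugates of commutators of generators. Since conjugation on $T$ factors through $P/T$, these conjugates have length $O(k)$. At most $\ell$ of them suffice to generate $T$. So it is enough to show that if $v\in T$ has length $O(k)$ then every multiple of $v$ has length $O(k\ell)$.

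In characteristic $p$ this is clear, as $pv=0$. In characteristic $0$, fix a non-zero $f\in\Z[X]$ whose roots are exactly the conjugates of the $a_i$, so that $f(u)v=0$. There are more than $|T|$ polynomials of degree at most $\ell$ with coefficients in $\{0,1\}$. Hence there is a non-zero polynomial $g$ of degree at most $\ell$, with coefficients in $\{0,\pm1\}$, such that $g(u)v=0$. By \eqref{eq:noroot}, $f$ and $g$ are coprime. The polynomials
\[
X^jf\quad(0\le j<\deg g),\qquad X^jg\quad(0\le j<\deg f)
\]
therefore form a basis of the rational polynomials of degree less than $\deg f+\deg g$. They all annihilate $v$, and the absolute values of all their coefficients sum to $O(\ell)$.

Given $z\in\Z$, expand the constant polynomial $z$ in this basis, and subtract the integer part of each coordinate. We obtain $w=\sum_{j\le J}w_jX^j\in\Z[X]$ with $J\ll\ell$, $\sum|w_j|\ll\ell$ and $w(u)v=zv$. In multiplicative notation this element is $v^{w_0}uv^{w_1}u\cdots uv^{w_J}u^{-J}$, which has length $O(k\ell)$.
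\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soluble}]
In characteristic $0$, take $\ia=nR$ with $n$ as in Lemma \ref{lem:primes}. Then $R/\ia$ is a product of fields $\F_p$ with $p\mid n$, so $k=\lcm\{p-1:p\mid n\}$. As $|Q|\ge n$, Lemma \ref{lem:affine} gives \eqref{eq:small}.

In characteristic $p$, choose an irreducible $\pi\in\F_p[a]$ that is not a unit in $R$. This is possible because $R$ is integral at all but finitely many places. Take $\ia=\pi^{p^j}R$. Then $k$ divides $p^j|(R/\pi R)^\times|$. An element of $\F_p[a]$ coprime to $\pi$ cannot lie in $\pi R$, so $\ia\cap\F_p[a]=\pi^{p^j}\F_p[a]$. Hence $\log|Q|\gg p^j\gg k$, and $\diam(Q)\ll(\log|Q|)^3$. Now let $j\to\infty$.
\end{proof}

\section{Linear and residually nilpotent groups}

\begin{lem}\label{lem:linear}
A finitely generated linear group $G$ in characteristic $0$ that is not virtually nilpotent has small quotients.
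\end{lem}

\begin{proof}
By Proposition \ref{prop:soluble} we may assume that $G$ is not virtually soluble. The matrix entries generate a finitely generated $\Q$-algebra, which embeds in a product of number fields. A virtually soluble subgroup of $\GL_n(\mathbb C)$ has a soluble subgroup whose index and derived length are bounded in terms of $n$ \cite[Chapters 3 and 10]{wehr}. Since each $G(B)$ has finite index, some specialisation of $G$ to a number field is not virtually soluble.

Restrict scalars to $\Q$ and factor out the radical of the Zariski closure. This gives an infinite quotient of $G$ in some $\GL_d(\Z[1/q_0])$ whose Zariski closure has semisimple identity component. Salehi Golsefidy and Varj\'u \cite[Theorem 1]{sgv} show that when this component is perfect, the reductions $Q$ modulo the primes not dividing $q_0$ form a family of expanders. These groups have unbounded order and satisfy $\diam(Q)\ll\log|Q|$.
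\end{proof}

The rest of the argument follows the pattern used by Grigorchuk \cite{grig} and Lubotzky and Mann \cite{lm} for growth. The diameter estimate is a simple case of the method of Eberhard, Maini, Sabatini and Tracey \cite{emst}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Finitely generated linear groups are virtually residually nilpotent \cite[Theorem 4.7]{wehr}. By Proposition \ref{prop:soluble} we may therefore assume that $G$ has a residually nilpotent normal subgroup $\Gamma$ of finite index. For a prime $p$, let $D_n=\prod_{ip^j\ge n}\gamma_i(\Gamma)^{p^j}$ be the Zassenhaus series. Each $D_n$ is normal in $G$, and $P=\Gamma/D_n$ is a finite $p$-group of class less than $n$ and exponent less than $pn$.

Suppose first that for some $p$ the series is strictly decreasing. Then $\ell=\log_2|P|\ge n-1$. Suppose a normal subgroup $M$ of $P$ is generated by elements of length at most $w$. Then $[M,M]$ is the normal closure of a set of elements of length at most $4w$. The subgroups generated by the conjugates of this set under words of length at most $0,1,2,\ldots$ increase strictly until they reach $[M,M]$. So $[M,M]$ is generated by elements of length at most $4w+2\ell$.

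Since $P$ has derived length at most $1+\log_2n$, every term of its derived series is generated by elements of length $O(n^2\ell)$. At most $\ell$ such elements in total are needed to generate all the abelian factors, and each has order less than $pn$. Hence $\diam(P)\ll n^3\ell^2\ll\ell^5$, and $G$ has small quotients.

Otherwise, for every $p$ we have $D_n=D_{n+1}$ for some $n$. The pro-$p$ completion of $\Gamma$ then has finite rank and is linear over $\Z_p$ \cite[Theorems 11.4 and 7.19]{ddms}. Let $R_p$ be the kernel of the map from $\Gamma$ to this completion. Then $G/R_p$ is linear in characteristic $0$. By Lemma \ref{lem:linear}, it suffices to show that these groups cannot all be virtually nilpotent.

Suppose they are. Finitely generated torsion-free nilpotent groups are residually finite $2$-groups, so the Hirsch length of each $\Gamma/\gamma_c(\Gamma)$ is at most that of $\Gamma/R_2$. Hence $\gamma_c(\Gamma)/\gamma_{c+1}(\Gamma)$ is finite for some $c$. If $p$ does not divide its order then $\gamma_c(\Gamma)\le R_p$. Since $\bigcap_pR_p=1$, the group $\Gamma$ embeds in the product of $\Gamma/\gamma_c(\Gamma)$ and finitely many of the $\Gamma/R_p$. So $G$ is virtually nilpotent, a contradiction.
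\end{proof}

\section{Residually finite groups}

We need two deep results. The first is a weak form of the structure theorem for almost flat groups. It follows at once from the version due to Tessera and Tointon that is stated in \cite[Theorem 1.1]{gt}.

\begin{thm}[Breuillard--Tointon \cite{bt}]\label{thm:bt}
For every $\beta>0$ there exists $B$ with the following property. If $Q$ is a finite group whose diameter $n$ with respect to $S$ is at least $\max\{B,|Q|^\beta\}$, then there is $H\normal Q$ contained in $S^{\lfloor n/2\rfloor}$ such that $Q/H$ has an abelian subgroup of index at most $B$.
\end{thm}

Write $e(Q)$ for the exponent of a finite group $Q$. A group has \emph{polynomial index growth} if there is a constant $d$ such that $|Q|\le e(Q)^d$ for all its finite quotients $Q$.

\begin{thm}[Pyber--Segal {\cite[Corollary 1.4]{ps}}]\label{thm:ps}
A finitely generated residually finite group with polynomial index growth, all of whose finite quotients are soluble, is soluble.
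\end{thm}

\begin{lem}\label{lem:ab}
Suppose $G$ has uniformly almost flat quotients. There exist $d$ and a finite-index subgroup $\Gamma\normal G$ such that $|Q|\ll e(\Gamma_Q^{\ab})^d$ for every finite quotient $Q$ of $G$, where $\Gamma_Q$ is the image of $\Gamma$ in $Q$.
\end{lem}

\begin{proof}
Let $\alpha$ be as in \eqref{eq:flat}. Let $B$ be given by Theorem \ref{thm:bt} for $\beta=\alpha/2$, and put $\Gamma=G(B)$. If $Q$ is large enough then the theorem applies. The group $Q/H$ has diameter, and hence order, at least $\diam(Q)/2\gg|Q|^\alpha$. The image of $\Gamma$ in $Q/H$ is abelian and has index at most $[G:\Gamma]$, so $|\Gamma_Q^{\ab}|\gg|Q|^\alpha$. Finally, if $\Gamma$ has $r$ generators then $|\Gamma_Q^{\ab}|\le e(\Gamma_Q^{\ab})^r$.
\end{proof}

The solubility statement in the next lemma is due to Guo \cite{guo}, who credits the argument to Eberhard. We include a short proof from Lemma \ref{lem:ab}.

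\begin{lem}\label{lem:pig}
If $G$ has uniformly almost flat quotients then it has a finite-index subgroup with polynomial index growth all of whose finite quotients are soluble.
\end{lem}

\begin{proof}
Let $M\cong T^k$, with $T$ simple, be a non-abelian chief factor of a finite quotient of $G$. Let $Q$ be the image of $G$ in $\Aut(M)=\Aut(T)\wr\mathrm{Sym}(k)$. Then $M$ is the unique minimal normal subgroup of $Q$, so $\Gamma_Q$ either is trivial or contains $M$. As $M$ is perfect, $\Gamma_Q^{\ab}$ is a section of $\Out(T)\wr\mathrm{Sym}(k)$.

The exponent of a finite abelian group is the order of one of its elements. So $e(\Gamma_Q^{\ab})\le g(k)|\Out(T)|$, where $g(k)$ is the largest order of an element of $\mathrm{Sym}(k)$. Landau's theorem gives $\log g(k)=o(k)$, and the classification of finite simple groups gives $|\Out(T)|\ll\log|T|$. By Lemma \ref{lem:ab},
\[
|T|^k\ll\bigl(g(k)\log|T|\bigr)^d.
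\]
This bounds $|M|$. Choose $B_1$ with $|\Aut(M)|\le B_1$ for all such $M$, and put $\Gamma_1=G(B_1)$. Then $\Gamma_1$ centralises every non-abelian chief factor of every finite quotient of $G$, so its image in each such quotient is soluble.

Now let $N\normal\Gamma_1$ have finite index, and let $N_0$ be its normal core in $G$. Then $\Gamma_1/N_0$ is soluble, and hence so is $\Gamma_1/N$. Moreover $\Gamma_1/N_0$ embeds in a direct power of $\Gamma_1/N$, so $e(G/N_0)\le[G:\Gamma_1]\,e(\Gamma_1/N)$. Lemma \ref{lem:ab} gives $|\Gamma_1/N|\le|G/N_0|\ll e(\Gamma_1/N)^d$. For non-trivial quotients the implied constant can be absorbed by increasing $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $G$ has uniformly $\alpha$-almost flat quotients. By Lemma \ref{lem:pig} and Theorem \ref{thm:ps} it is virtually soluble. It cannot have small quotients, so it is virtually nilpotent by Proposition \ref{prop:soluble}. The theorem now follows from Proposition \ref{prop:hirsch}.
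\end{proof}

\section{Coset spaces of nilpotent groups}

By Theorem \ref{thm:main}, in proving Theorem \ref{thm:coset} we may assume that $G$ is infinite and virtually nilpotent. We keep the notation of the introduction, and write $\kappa=\kappa(G)$ and $r=\dim V$.

\subsection{From subgroups to Lie rings}

We use the standard correspondence between subgroups and Lie subrings; see \cite[Chapter 6]{segal}, and compare \cite{cor2}. There is $q\in\N$ such that $\exp(q\Lambda)$ is a group for every Lie subring $\Lambda$ of $\nn$, and such that $\exp(q\Lambda)\le\langle\exp y_1,\ldots,\exp y_r\rangle$ whenever $y_1,\ldots,y_r$ generate $\Lambda$. The first property follows from the Baker--Campbell--Hausdorff formula, and the second need only be checked in a free nilpotent group.

Passing to a commensurable group, we may assume that $G=\exp\LL$, where $\LL$ is both a lattice and a Lie subring of $\nn$. For a Lie subring $\Lambda\le\LL$ of finite index we have $[G:\exp(q\Lambda)]=[\LL:q\Lambda]$, as one sees on the factors of the lower central series $(\nn_i)$. Identify the image of $\LL$ in $V$ with $\Z^r$, and $V^*$ with $\Q^r$. Write $\overline\Lambda\le\Z^r$ for the image of $\Lambda$. Let $\rho(\Lambda)$ be the least radius of a Euclidean ball about $0$ containing $r$ independent vectors of $\overline\Lambda$.

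\begin{lem}\label{lem:lie}
The group $G$ has uniformly $\alpha$-almost flat coset spaces if and only if $[\LL:\Lambda]\ll\rho(\Lambda)^{1/\alpha}$ for all Lie subrings $\Lambda\le\LL$ of finite index.
\end{lem}

\begin{proof}
Suppose $\diam(G/H)=n$. Since $H$ is generated by $H\cap S^{2n+1}$, there are $y_1,\ldots,y_r\in\log H$ whose images in $\Z^r$ are independent and have norm $O(n)$. The ring $\Lambda$ that they generate satisfies $\rho(\Lambda)\ll n$ and $[G:H]\ll[\LL:\Lambda]$. This proves sufficiency.

Conversely, given $\Lambda$, put $H=\exp(q\Lambda)$ and $\rho=\rho(\Lambda)$. As $[G:H]\ge[\LL:\Lambda]$, it suffices to show that $\diam(G/H)\ll\rho$. Let $G_i=G\cap\exp\nn_i$. Choose $r$ elements of $q\Lambda$ with independent images of norm $O(\rho)$. Their brackets of length $i$ lie in $\log(H\cap G_i)$ and give vectors of norm $O(\rho^i)$ spanning $\nn_i/\nn_{i+1}$. So every element of $G_i/G_{i+1}$ is congruent modulo $H\cap G_i$ to one of norm $O(\rho^i)$. By multilinearity of commutators, such an element is represented by a word of length $O(\rho)$, as in \cite[\S5]{gt}. Thus $G_i\subseteq S^{O(\rho)}G_{i+1}H$ for each $i$, and so $G=S^{O(\rho)}H$.
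\end{proof}

For a subspace $U\le V^*$, let $i_U(\Lambda)$ be the index of the image of $\Lambda$ in $\mathrm{Hom}(U\cap\Z^r,\Z)$. Let $\Ht(U)$ be the covolume of $U\cap\Z^r$ in its real span.

Let $X$ be the affine space of tuples $y=(y_1,\ldots,y_r)$ in $\nn$, with coordinates given by a basis of $\LL$. Let $J\subseteq\Z[X]$ be the ideal generated by the $h\times h$ minors of the matrix whose columns are the $y_i$ and their iterated brackets. If $\xi_1,\ldots,\xi_k$ is a basis of $U\cap\Z^r$, let $I_U$ be the ideal generated by the $k\times k$ minors of $(\xi_i(y_j))$. The ideal $I_{V^*}$ is generated by a determinant $\Delta$. A tuple generates a nilpotent Lie algebra exactly when it spans the abelianisation, so $J$ and $\Delta$ have the same zeros over $\Qb$.

If $y\in\LL^r$ has $\Delta(y)\ne0$ and generates $\Lambda$, then $[\LL:\Lambda]=\gcd J(y)$ and $i_U(\Lambda)=\gcd I_U(y)$. The same holds over $\Z_p$ and over $\RR$. In particular, call $y\in X(\RR)$ an \emph{arc} if $\Delta(y)\ne0$. The formal lattice that it generates has invariants
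\[
\delta(y)=\ord_tJ(y),\qquad\delta_U(y)=\ord_tI_U(y).
\]
Every formal lattice contains one generated by an arc and having the same image in $V\otimes\RR$. So admissibility need only be tested on arcs.

\subsection{Reduction to finitely many arcs}

The next proof uses monomial valuations on a log resolution, a standard tool for which we refer to \cite{jm}.

\begin{lem}\label{lem:arcs}
There are arcs $y^1,\ldots,y^s$ with coordinates in $\Qb[t]$ such that for every arc $y$ there exist $c_j\ge0$ with
\[
\delta(y)\le\sum_jc_j\delta(y^j)\qquad\text{and}\qquad\delta_U(y)\ge\sum_jc_j\delta_U(y^j)\quad\text{for all }U.
\]
\end{lem}

\begin{proof}
By Hironaka's theorem there is a proper morphism $Y\to X$ over $\Qb$, with $Y$ smooth, which is an isomorphism over $\{\Delta\ne0\}$ and has the following property. The variety $Y$ is covered by finitely many affine charts with \'etale coordinates $u_i$, on each of which the ideals generated by $\Delta$ and by $J$ are each generated by a single monomial in the $u_i$.

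An arc $y$ lifts to some chart, with centre $z$ say. Let $\Sigma$ be the set of $i$ such that $u_i(z)=0$ and $u_i$ occurs in one of the two monomials. Let $Z$ be the component containing $z$ of the smooth variety $\{u_i=0:i\in\Sigma\}$. There are finitely many possibilities for the chart, $\Sigma$ and $Z$, so we may fix them. Put $m(y)=(\ord_tu_i(y))_{i\in\Sigma}$. Then $\delta(y)=\langle m(y),b\rangle$, where $b$ records the exponents of these $u_i$ in the monomial generating $J$. If $\Sigma$ is empty we take all $c_j=0$.

Let $\PP$ be the finite-dimensional space of rational polynomials on $X$ of degree at most $r$. It contains the minors generating every $I_U$. For $f\in\PP$ and $\beta\in\Z_{\ge0}^\Sigma$, let $f_\beta$ be the restriction to $Z$ of $\partial_u^\beta f/\beta!$. For $m\in\R_{\ge0}^\Sigma$ and $f\ne0$ put
\[
v_m(f)=\min\{\langle m,\beta\rangle:f_\beta\ne0\},
\]
and let $v_m(U)$ be the least value of $v_m$ on the minors generating $I_U$. Taylor expansion at $z$ shows that $\delta_U(y)\ge v_{m(y)}(U)$.

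Let $\mathcal B$ be the set of $\beta$ that are minimal, for the coordinatewise order, in $\{\beta:f_\beta\ne0\}$ for some $f\in\PP$. This set is finite. Otherwise, by Dickson's lemma, it would contain an infinite increasing chain, and the corresponding polynomials would be linearly independent. Cut $\R_{\ge0}^\Sigma$ into finitely many rational polyhedral cones by the hyperplanes $\langle m,\beta-\beta'\rangle=0$ with $\beta,\beta'\in\mathcal B$. On each cone, every function $m\mapsto v_m(U)$ is linear.

Choose finitely many non-zero integer generators for each cone, and write $m(y)$ as a non-negative combination of the generators of a cone containing it. We see that it is enough to find, for each generator $m$, an arc $y'$ such that
\begin{equation}\label{eq:realise}
\delta(y')\ge\langle m,b\rangle\qquad\text{and}\qquad\ord_tf(y')=v_m(f)\quad\text{for all non-zero }f\in\PP.
\end{equation}
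Truncating $y'$ beyond degree $\delta(y')$ then makes it polynomial, and changes neither $\delta$ nor any $\delta_U$.

We may assume that all $m_i>0$. Indeed, we can replace $\Sigma$ by the support of $m$ and $Z$ by the corresponding component $Z'\supseteq Z$. This does not alter $v_m$, because a regular function on $Z'$ vanishes if all its Taylor coefficients along $Z$ do.

For $(z,a)$ in the irreducible affine variety $W=Z\times(\Qb^\times)^\Sigma$, consider the point $y'\in Y(\RR)$ centred at $z$ with $u_i=a_it^{m_i}$ for $i\in\Sigma$ and with the other coordinates constant. It satisfies the first condition in \eqref{eq:realise}. Also $\ord_tf(y')\ge v_m(f)$, and the coefficient of $t^{v_m(f)}$ is
\[
\sum_{\langle m,\beta\rangle=v_m(f)}f_\beta(z)a^\beta.
\]
This is a non-zero regular function on $W$. As $f$ varies, these functions lie in a finite-dimensional $\Q$-vector space, and we need a point of $W$ at which none of them vanishes.

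Take a Noether normalisation $W\to\mathbb A^d$, with everything defined over a number field $K_0$. The norms of our functions are non-zero polynomials over $K_0$ of bounded degree. Choose a point of $\Qb^d$ each of whose coordinates has large degree over the field generated by $K_0$ and the previous coordinates. None of the norms vanishes there, so any point of $W$ above it will do. Since $\Delta\in\PP$, the resulting $y'$ is an arc.
\end{proof}

By Lemma \ref{lem:arcs}, a family of weights is admissible as soon as the defining inequality holds for $y^1,\ldots,y^s$. A large weight on $V^*$ is admissible, since $\delta_{V^*}(y)=0$ implies $\delta(y)=0$. Moreover, the integer vector $(\dim U,\delta_U(y^1),\ldots,\delta_U(y^s))$ takes only finitely many values, as $\delta_U\le\delta$. So $\kappa$ is the value of a finite, feasible, rational linear program. In particular, $\kappa$ is rational and is attained by rational weights.

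By linear programming duality there are rational $c_j\ge0$ with $\sum c_j\delta(y^j)=\kappa$ and $\sum c_j\delta_U(y^j)\le\dim U$ for all $U$. Clearing denominators, and repeating or omitting arcs, we obtain $e\in\N$ and a new list $y^1,\ldots,y^s$ such that
\begin{equation}\label{eq:dual}
\sum_j\delta(y^j)=\kappa e,\qquad\sum_j\delta_U(y^j)\le e\dim U\quad\text{for all }U.
\end{equation}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
We have $[\LL:\Lambda]\ll\rho(\Lambda)^\kappa$ for every Lie subring $\Lambda\le\LL$ of finite index.
\end{lem}

\begin{proof}
Take optimal rational weights $\lambda_U$ with common denominator $w$. Let $f$ be one of the finitely many products formed by choosing $w\lambda_U$ of the minors generating $I_U$, for each $U$. By admissibility, $\ord_tf(y)\ge w\ord_tJ(y)$ for every arc $y$. Apply this to general arcs transverse to the components of the divisor of $J$ on $Y$. We find that $f$ is a section of $J^w\mathcal O_Y$, so it is integral over $J^w$ \cite[\S9.6.A]{laz}. An equation of integral dependence over $\Qb$ yields one over $\Q$, on applying a $\Q$-linear projection to the coefficients. Thus
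\[
Mf^n=a_1f^{n-1}+\cdots+a_n\qquad\text{for some }M\in\N\text{ and }a_i\in J^{wi}\subseteq\Z[X].
\]

Choose $y\in\Lambda^r$ whose images in $\Z^r$ are independent and have norm at most $\rho(\Lambda)$, and put $g=\gcd J(y)\ge[\LL:\Lambda]$. The rational number $f(y)/g^w$ is a root of an integer polynomial with leading coefficient $M$, so $g^w$ divides $Mf(y)$. We can choose $f$ with $f(y)\ne0$, and then $g^w\ll|f(y)|\ll\rho(\Lambda)^{w\kappa}$.
\end{proof}

\subsection{The lower bound}

We impose the arcs in \eqref{eq:dual} as congruence conditions at many primes, chosen so that $\overline\Lambda$ stays nearly round. Roundness is measured by the slope filtration of Stuhler and Grayson \cite{grayson}. The principle that only rational subspaces can obstruct it is suggested by the work of Faltings and W\"ustholz \cite{fw}.

\begin{lem}\label{lem:lower}
If $0<\beta<\kappa$ then $[\LL:\Lambda]/\rho(\Lambda)^\beta$ is unbounded over the Lie subrings $\Lambda\le\LL$ of finite index.
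\end{lem}

\begin{proof}
Let $K$ be a number field containing the coefficients of the $y^j$, and let $x$ be large. For each prime $p\in[x,2x]$ that splits completely in $K$, fix an embedding $K\to\Q_p$. Putting $t=p$ gives a point $y^j(p)\in(\LL\otimes\Z_p)^r$. For $f\in\Z[X]$, the valuation of $f(y^j(p))$ is at least $\ord_tf(y^j)$, with equality if the lowest coefficient of $f(y^j)$ is a $p$-adic unit. Since $x$ is large, equality holds for $f=\Delta$.

Let $\Lambda_{j,p}$ be the intersection of $\LL$ with the $\Z_p$-algebra generated by $y^j(p)$. Its index is a power of $p$ and is at least $p^{\delta(y^j)}$. Moreover
\begin{equation}\label{eq:good}
i_U(\Lambda_{j,p})=p^{\delta_U(y^j)}\qquad(1\le j\le s)
\end{equation}
holds always for $U=V^*$. For any given $U$ it holds for all but $O(1+\log\Ht(U)/\log x)$ of these primes. Indeed, by the Cauchy--Binet formula the relevant lowest coefficient is the non-zero value, at the Pl\"ucker coordinates of $U\cap\Z^r$, of one of finitely many linear forms over $K$. Its norm therefore has numerator $O(\Ht(U)^{[K:\Q]})$.

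Fix $m\in\N$, and put $\sigma=e\log(2x)$ and $E=r\sigma$. Starting from $\Lambda=\LL$, we perform $m$ rounds. In each round we choose distinct unused primes $p_1,\ldots,p_s$ as above and replace $\Lambda$ by $\Lambda'=\Lambda\cap\bigcap_j\Lambda_{j,p_j}$. The indices involved are coprime, so they multiply, as do the numbers $i_U$. By \eqref{eq:dual}, the final ring has index at least $x^{\kappa em}$.

To choose the primes, let $\overline\Lambda^*$ be the dual lattice of $\overline\Lambda$ and put
\[
d_\Lambda(U)=\log i_U(\Lambda)-\log\Ht(U)=-\log\mathrm{covol}(\overline\Lambda^*\cap U).
\]
The standard inequality for covolumes \cite{grayson} says that
\begin{equation}\label{eq:super}
d_\Lambda(U)+d_\Lambda(W)\le d_\Lambda(U+W)+d_\Lambda(U\cap W).
\end{equation}
Since $i_U$ divides $i_{V^*}$, \eqref{eq:dual} gives $d_{\Lambda'}(U)\le d_\Lambda(U)+E$ for all $U$. If \eqref{eq:good} holds for $U$ at the chosen primes, it gives the better bound $d_{\Lambda'}(U)\le d_\Lambda(U)+\sigma\dim U$.

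Consider the function
\[
\Phi_\Lambda(\tau)=\max_U\bigl(d_\Lambda(U)-\tau\dim U\bigr).
\]
It is non-negative, convex and piecewise linear, with at most $r$ break points. For each linear piece that meets $[0,\infty)$, fix a subspace $U$ attaining the maximum on that piece. Then $d_\Lambda(U)\ge0$, so $\Ht(U)\le i_U(\Lambda)\le(2x)^{erm}$. Thus \eqref{eq:good} fails for one of these subspaces at only $O_m(1)$ primes. By Chebotarev's theorem, for large $x$ we can choose $p_1,\ldots,p_s$ so as to avoid them.

We always have $\Phi_{\Lambda'}(\tau+\sigma)\le\Phi_\Lambda(\tau)+E$. We claim that
\begin{equation}\label{eq:step}
\Phi_{\Lambda'}(\tau+\sigma)\le\Phi_\Lambda(\tau)
\end{equation}
if $\tau\ge0$ is at distance more than $E$ from every break point. Let $U$ be the subspace fixed for the piece containing $\tau$, and put $\phi(W)=d_\Lambda(W)-\tau\dim W$. Since $U$ also attains the maximum at $\tau\pm E$, we have
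\[
\phi(W)\le\phi(U)-E\,|\dim W-\dim U|\qquad\text{for all }W.
\]
Apply this to $U+W$ and $U\cap W$ and use \eqref{eq:super}. We obtain $\phi(W)\le\phi(U)-E$ whenever $W\ne U$. So these $W$ contribute at most $\phi(U)$ to $\Phi_{\Lambda'}(\tau+\sigma)$. The same is true of $U$ itself by the choice of primes, which proves \eqref{eq:step}.

The set of $\tau\ge0$ where \eqref{eq:step} can fail has measure at most $2rE$. Since $\Phi_\LL$ vanishes on $[0,\infty)$, after $m$ rounds we have
\[
\int_{m\sigma}^\infty\Phi_\Lambda(\tau)\,d\tau\le2rE^2m.
\]
For every line $U$ we have $\Phi_\Lambda(\tau)\ge d_\Lambda(U)-\tau$, and so $d_\Lambda(U)\le m\sigma+2E\sqrt{rm}$. This bounds from below the length of the shortest non-zero vector of $\overline\Lambda^*$. Mahler's transference theorem now gives
\[
\rho(\Lambda)\ll\exp\bigl(m\sigma+2E\sqrt{rm}\bigr)=(2x)^{e(m+2r\sqrt{rm})}.
\]
Choose $m$ so that $\beta(m+2r\sqrt{rm})<\kappa m$, and let $x\to\infty$.
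\end{proof}

Theorem \ref{thm:coset} follows from Theorem \ref{thm:main} and Lemmas \ref{lem:lie}, \ref{lem:upper} and \ref{lem:lower}, together with the rationality of $\kappa$ proved above.

\section{Example: a fractional exponent}

\begin{proof}[Proof of Proposition \ref{prop:example}]
If a formal lattice $A$ satisfies $\delta_U(A)\le e\dim U$ for all $U$, then $\kappa(G)\ge\delta(A)/e$ by definition. Given a grading $\nn=\bigoplus\nn^{(i)}$ generated in degree one, take $A=\bigoplus t^i\nn^{(i)}\otimes\RR$. Then $\delta_U(A)=\dim U$, and $\delta(A)=D$ by the Bass--Guivarc'h formula. Hence $\kappa(G)=D$. (Cornulier \cite{cor1} uses the same dilations for systolic growth.)

Now let $\nn$ have basis $e_1,\ldots,e_5$ with non-zero brackets
\[
[e_1,e_2]=e_4,\qquad[e_1,e_4]=[e_2,e_3]=e_5.
\]
Here $h+h'=7$ and $D=8$. A formal lattice $A$ has a basis with $y_i\in t^{m_i}e_i+\sum_{j>i}\RR e_j$. Considering $[y_1,y_2]$, $[y_1,y_4]$ and $[y_2,y_3]$ gives
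\[
m_4\le m_1+m_2,\qquad m_5\le m_1+m_4,\qquad m_5\le m_2+m_3.
\]
Hence $m_5\le m_1+m_2+m_3/2$. Writing $U_0=\langle e_1^*,e_2^*\rangle$, we obtain
\[
\delta(A)=\sum m_i\le3(m_1+m_2)+\tfrac32m_3=\tfrac32\delta_{U_0}(A)+\tfrac32\delta_{V^*}(A).
\]
So $\kappa(G)\le\frac32(2+3)=\frac{15}2$.

Conversely, the elements
\[
t(e_1+\sqrt2e_2),\qquad t^3e_2,\qquad t^2(e_3-\sqrt2e_4),\qquad t^4e_4,\qquad t^5e_5
\]
span a formal lattice $A$ with $\delta(A)=15$ and $\delta_{V^*}(A)=6$. The only rational line in $V^*$ annihilating $e_1+\sqrt2e_2$ is $\langle e_3^*\rangle$, so $\delta_U(A)\le2$ for every line $U$. If $\dim U=2$ then the image of $e_1+\sqrt2e_2$ in $U^*\otimes\Qb$ is non-zero. It forms a basis together with the image of $e_2$ or of $e_3$, so $\delta_U(A)\le4$. Thus $\kappa(G)\ge\frac{15}2$.
\end{proof}

\section{Example: torsion groups with nearly flat quotients}

We build a tower of elementary abelian extensions with rapidly increasing primes, and add relations that destroy every other finite quotient. The count that keeps the tower infinite is the one used by Schlage-Puchta \cite{sp} and Osin \cite{osin} to construct torsion groups of positive rank gradient.

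\begin{proof}[Proof of Theorem \ref{thm:nogap}]
Let $F$ be free of rank $2$. List its elements as $g_1,g_2,\ldots$ and its finite-index normal subgroups as $M_1,M_2,\ldots$. We construct normal subgroups $R_i\le K_i$ of $F$ such that $K_i$ has finite index and $K_i/R_i$ surjects onto $\Z$. We start with $K_0=F$ and $R_0=1$.

Suppose $K_{i-1}$ and $R_{i-1}$ are given. The group $F/[K_{i-1},K_{i-1}]$ is virtually abelian, so it has polynomial growth. Hence there is $\alpha_i>0$ such that each of its coset spaces of sufficiently large finite size $n$ has diameter at least $n^{\alpha_i}$. Choose a prime $p_i>\max\{2^i(i+1),[F:M_i]\}$ so large that this holds, and also $\omega(n)\le\alpha_i$, for all $n\ge p_i$. Put
\[
K_i=[K_{i-1},K_{i-1}]\,K_{i-1}^{p_i}\,R_{i-1}.
\]
Then $K_{i-1}/K_i$ is a non-trivial finite elementary abelian $p_i$-group. Form a set $W_i\subseteq K_{i-1}\setminus K_i$ of size at most $i+1$ as follows.
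\begin{enumerate}
\item[(a)] If $K_{i-1}\not\le M_i$, include an element of $K_{i-1}$ lying in neither $K_i$ nor $M_i$. One exists because no group is the union of two proper subgroups.
\item[(b)] For each $j\le i$, include the least positive power of $g_j$ lying in $K_{i-1}$, unless it lies in $K_i$.
\end{enumerate}
Let $R_i$ be the normal closure in $F$ of $\{w^{p_j}:w\in W_j,\ j\le i\}$. Then $R_{i-1}\le R_i\le K_i$.

We check that $K_i/R_i$ surjects onto $\Z$. If $m=[F:K_i]$ then $K_i$ is free of rank $m+1$. For $j\le i$, each $w\in W_j$ has order $p_j$ modulo $K_i$ and centralises $w^{p_j}$. So the $F$-conjugates of $w^{p_j}$ fall into at most $m/p_j$ conjugacy classes of $K_i$. Thus $K_i/R_i$ has a presentation with $m+1$ generators and at most $m\sum_j(j+1)/p_j\le m$ relations, and its abelianisation is infinite.

Let $K=\bigcap_iK_i$ and $G=F/K$. This group is infinite and residually finite, and $K$ contains every $R_i$. It is also a torsion group. Indeed, if a power of $g_j$ is ever included in step (b), then $g_j$ has finite order modulo some $R_i$. If not, the least positive power of $g_j$ lying in $K_{j-1}$ lies in every $K_i$.

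Suppose that $K\le M_i$. If step (a) had included an element $w$ at stage $i$, we would have $w^{p_i}\in M_i$, and hence $w\in M_i$ because $p_i>[F:M_i]$. This is impossible, so $K_{i-1}\le M_i$. Therefore every finite-index subgroup of $F$ containing $K$ contains some $K_i$. In particular, all finite quotients of $G$ are soluble.

Finally, let $H$ be a proper subgroup of $F$ of finite index $n$ containing $K$, and let $i\ge1$ be least such that $K_i\le H$. Then $[K_{i-1}:K_{i-1}\cap H]$ is a non-trivial power of $p_i$, so $n\ge p_i$. Since $H$ contains $[K_{i-1},K_{i-1}]$, the choice of $p_i$ gives $\diam(F/H)\ge n^{\alpha_i}\ge n^{\omega(n)}$.
\end{proof}

\end{document}
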